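\documentclass[11pt,a4paper,reqno,dvipsnames]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,tcolorbox}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[A Uniform Uncertainty Principle for Thin Annuli]{A Uniform Uncertainty Principle for\\ Thin Annuli and Measurable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uncertainty Principle, Geometric Control Condition, Rough Damping}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtcolorbox{mainbox}{colback=SeaGreen!10,colframe=SeaGreen!80,boxrule=0.5mm,left=2mm,right=2mm,boxsep=1mm,arc=1mm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
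\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\begin{abstract}
Let $E\subset\R^2$ be a measurable set satisfying the geometric control condition, and let $\alpha>0$. We prove that
$$\|f\|_{L^2(\R^2)}\lesssim\|f\|_{L^2(E)}$$
whenever $\widehat f$ is supported in $\{R\le|\xi|\le R+R^{-\alpha}\}$, with a constant independent of $R$. Earlier results of this kind required regularity, periodicity or radial symmetry. It follows that the energy of
$$w_{tt}+a(x)w_t+(-\Delta+1)^{s/2}w=0$$
decays exponentially in the plane for every $s>2$ and every bounded measurable damping with geometric control, and that the Schr\"odinger equation is observable from $E$.

The proof rests on a localization principle, valid for all measurable sets, which reduces the annulus to its almost flat sectors. The case $\alpha=0$ remains open.
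\end{abstract}

\maketitle

\section{Introduction}

For $R,\delta>0$, let $A(R,\delta)=\{\xi\in\R^n:R\le|\xi|\le R+\delta\}$. A Borel set $E\subset\R^n$ satisfies the \emph{geometric control condition} (GCC) if, for some $L,\gamma>0$, it meets each line segment of length $L$ in a set of length at least $\gamma L$. The \emph{spectrum} of $f$ is the support of $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. We study a problem of Green, Jaye and Mitkovski \cite{gjm}, in the form given in \cite{js1}.

\begin{question}\label{ques}
Let $E$ satisfy the GCC. Does the inequality
\begin{equation}\label{up}
\|f\|_{L^2(\R^n)}\le C\|f\|_{L^2(E)}
\end{equation}
hold for all $f\in L^2$ with spectrum in $A(R,1)$, with one constant $C$ for all $R\ge1$?
\end{question}

The problem comes from the damped equation
\begin{equation}\label{damped}
w_{tt}+a(x)w_t+(-\Delta+1)^{s/2}w=0,\qquad 0\le a\in L^\infty(\R^n).
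\end{equation}
Exponential decay of its energy amounts to an inequality of the form (\ref{up}) on annuli of width about $R^{1-s/2}$ (see Theorem \ref{suzuki}). The constant has to be bounded in $R$, so even a logarithmic loss is fatal. For $s=2$, Burq and Joly \cite{bj} proved exponential decay under geometric control when $a$ is uniformly continuous, and they raised the problem of rough damping. Burq and G\'erard \cite{bg} made the corresponding conjecture on compact manifolds.

The known uniform estimates all need some additional structure. In \cite{gjm}, (\ref{up}) is proved with a neighborhood of $E$ in place of $E$. Green and Kleinhenz \cite{gk} treat thinner annuli for uniformly continuous weights. Jaye and Sethi answered Question \ref{ques} for radial functions \cite{js1}, and then proved the following periodic result.

\begin{theorem}[\cite{js2}]\label{js}
Let $0\le\alpha\le\frac12$. Suppose that $0\le a\in L^\infty(\mathbb T^2)$ satisfies the generalized GCC of \cite{bg}: its averages over all sufficiently thin tubes of some fixed length are bounded away from zero. If moreover $a\in H^{1/2-\alpha}(\mathbb T^2)$, then $\int|f|^2\lesssim\int a|f|^2$, uniformly in $R$, for trigonometric polynomials $f$ with frequencies in $A(R,R^{-\alpha})$.
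\end{theorem}

Thus general measurable sets could be handled when they are periodic and $\alpha\ge\frac12$. Our main result removes both restrictions.

\begin{mainbox}
\begin{theorem}\label{thm1}
Let $E\subset\R^2$ satisfy the GCC, and let $\alpha>0$. There is a constant $C=C(\alpha,L,\gamma)$ such that
$$\|f\|_{L^2(\R^2)}\le C\|f\|_{L^2(E)}$$
for every $R\ge1$ and every $f\in L^2(\R^2)$ with spectrum in $A(R,R^{-\alpha})$.
\end{theorem}
\end{mainbox}

As we explain in Section \ref{sec2}, the Sobolev hypothesis in Theorem \ref{js} can then be deleted for every $\alpha>0$. We do not settle Question \ref{ques} itself: our constant blows up as $\alpha\to0$, and the proof is two-dimensional. Section \ref{sec5} treats $\alpha=0$ under an integral H\"older condition. It also shows that the circle cannot be replaced by an arbitrary smooth curve.

The method also identifies the critical width for any measurable set. For $0\le\beta\le1$, call $E\subset\R^2$ \emph{$\beta$-dense} if there are $L,\gamma>0$ such that $|E\cap T|\ge\gamma|T|$ for every $R\ge1$ and every rectangle $T$ with sides $LR^\beta$ and $LR^{(\beta-1)/2}$. This condition was introduced in \cite{gk}, where its necessity was observed. The GCC implies $0$-density, and $1$-density is relative density.

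\begin{corollary}\label{cor}
If $E\subset\R^2$ is $\beta$-dense and $\alpha>\beta$, then (\ref{up}) holds on the annuli $A(R,R^{-\alpha})$, $R\ge1$, with $C=C(\alpha,\beta,L,\gamma)$. Conversely, if (\ref{up}) holds uniformly on the annuli $A(R,R^{-\beta})$, then $E$ is $\beta$-dense.
\end{corollary}

We turn to the consequences for (\ref{damped}). Write $\mathcal E(t)=\|(w(t),w_t(t))\|_{H^{s/2}\times L^2}$.

\begin{theorem}\label{thm-damped}
Suppose that $E\subset\R^2$ satisfies the GCC and $s>2$, or more generally that $E$ is $\beta$-dense and $s>2+2\beta$.
\begin{enumerate}
\item If $a\in L^\infty(\R^2)$ and $a\ge c\mathbf 1_E$ for some $c>0$, then there are $C,\omega>0$ such that $\mathcal E(t)\le Ce^{-\omega t}\mathcal E(0)$ for all finite energy solutions of (\ref{damped}).
\item There are $C,T>0$ such that
$$\|u\|^2_{L^2(\R^2)}\le C\int_0^T\|e^{it(-\Delta)^{s/4}}u\|^2_{L^2(E)}\,dt\qquad\text{for all }u\in L^2(\R^2).$$
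\end{enumerate}
\end{theorem}

In the plane, uniform continuity may therefore be dropped from the decay theorem of \cite{gjm} in the whole range $s>2$. The choice $s=4$ shows that every measurable set with the GCC observes the Schr\"odinger equation; for periodic measurable sets see \cite{bz,lbm}. The choice $\beta=1$ shows that relative density suffices when $s>4$, which answers the planar case of a question about large $s$ in \cite[Problem 2]{suzuki}.

All of these statements come from the next theorem, in which nothing is assumed about the geometry of $E$. A sector of $A(R,\delta)$ is essentially a rectangle when its angle is $(\delta/R)^{1/2}$. The theorem says that it suffices to test (\ref{up}) on slightly longer sectors.

\begin{mainbox}
\begin{theorem}\label{thm2}
Let $0<\ep<1$, $K\ge1$ and $0<\delta\le R$, and let $E\subset\R^2$ be measurable. Suppose that $\|f\|_{L^2(\R^2)}\le K\|f\|_{L^2(E)}$ whenever the spectrum of $f\in L^2(\R^2)$ lies in a sector of $A(R,\delta)$ of angle $2\pi(\delta/R)^{(1-\ep)/2}$. Then
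$$\|f\|_{L^2(\R^2)}\le C(\ep,K)\|f\|_{L^2(E)}$$
for all $f\in L^2(\R^2)$ with spectrum in $A(R,\delta)$.
\end{theorem}
\end{mainbox}

The difficulty is that a rough set can couple sectors that are far apart. We deal with this in three steps. First, we bound the entropy of the wave packet densities of $f$ by an absolute constant. The entropy over one range of scales turns out to be at most a constant plus a small multiple of the entropy over a coarser range, so an induction closes with no loss. Second, Jensen's inequality shows that smallness on $E$ is inherited by all complex translates of $f$. These generate enough Fourier multipliers to cut $f$, locally in space, into boundedly many pieces that are still small on $E$, in such a way that few pairs of sectors remain in the same piece. Third, the remaining cross terms are small in $L^2$.

Several ingredients are borrowed. The orthogonality of products is that of Fefferman \cite{fefferman} and C\'ordoba \cite{cordoba}. Its use for lower bounds on measurable sets goes back to Zygmund's work on lacunary series, developed by Nazarov \cite{nazarov} and Kovrizhkin \cite{k2}. Jensen's inequality underlies a classical proof of the Logvinenko--Sereda theorem \cite{hj}. We prune wave packets as in \cite{gmw}, and we separate sectors by deleting thin gaps as in \cite{js2}.

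\section{Proof of Theorem \ref{thm1}}\label{sec2}

In this section we assume Theorem \ref{thm2} and derive the other results of the introduction. From now on $\|\cdot\|$ is the norm of $L^2(\R^2)$, and $\|\cdot\|_E$ is the norm of $L^2(E)$. We need the Paneah--Logvinenko--Sereda theorem.

\begin{theorem}[\cite{ls,k1}]\label{pls}
Suppose that $|E\cap Q|\ge\gamma|Q|$ for every axis-parallel square $Q$ of side $L$. If the spectrum of $f\in L^2(\R^2)$ lies in a square of side $b$, then $\|f\|\le C(L,\gamma,b)\|f\|_E$.
\end{theorem}

We also use its elementary converse. Suppose that $\|f\|\le K\|f\|_E$ for all translates of one bounded function $f\ne0$ in $L^2$. Choosing a square outside which $f$ has norm at most $\|f\|/2K$, we see that $E$ is relatively dense, with constants depending only on $f$ and $K$. Both statements pass to rectangles by a linear change of variables.

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
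By Fubini's theorem, a set with the GCC is $0$-dense, so it is enough to prove the corollary. Define $\ep$ by $(1+\alpha)(1-\ep)=1+\beta$, and take $\delta=R^{-\alpha}$. The sectors in Theorem \ref{thm2} have angle $2\pi R^{-(1+\beta)/2}$. Each lies in a rectangle with sides $O(R^{-\beta})$ and $O(R^{(1-\beta)/2})$. If $E$ is $\beta$-dense, Theorem \ref{pls} verifies the hypothesis of Theorem \ref{thm2} with $K=K(L,\gamma)$.

For the converse, note that $A(R,R^{-\beta})$ contains rectangles of every orientation with sides $cR^{-\beta}$ and $cR^{(1-\beta)/2}$, and apply the converse of Theorem \ref{pls}.
\end{proof}

The periodic case follows. If $a$ satisfies the generalized GCC, then the periodic set $\{a\ge c\}$ is $0$-dense for small $c>0$. Let $f$ be as in Theorem \ref{js}, with $\alpha>0$ and $R$ large. Apply the corollary, with exponent $\alpha/2$, to $f(x)\varphi(x/N)$, where $\varphi\ne0$ is a Schwartz function with compact spectrum, and let $N\to\infty$. Bounded values of $R$ are covered by Theorem \ref{pls} in the same way.

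For the damped equation we quote Suzuki's criterion.

\begin{theorem}[{\cite[Section 2]{suzuki}}]\label{suzuki}
The energy of (\ref{damped}) decays exponentially if and only if there are $C,\eta>0$ such that $\|f\|\le C\|\sqrt a f\|$ for all $\lambda\ge0$ and all $f\in L^2$ with spectrum in $\{\xi:|(|\xi|^2+1)^{s/4}-\lambda|<\eta\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-damped}]
Choose $\alpha$ with $\beta<\alpha<\frac s2-1$, and take $\eta=1$. For large $\lambda$, the set in Theorem \ref{suzuki} lies in an annulus of radius $R\approx\lambda^{2/s}$ and width $O(R^{1-s/2})\le R^{-\alpha}$, so Corollary \ref{cor} applies. For bounded $\lambda$ we use Theorem \ref{pls}. This proves (1).

The same argument gives (\ref{up}) on the sets $\{||\xi|^{s/2}-\lambda|\le1\}$, uniformly in $\lambda\in\R$. Splitting $\widehat u$ into its parts on and off this set, we obtain
$$\|u\|\lesssim\|((-\Delta)^{s/4}-\lambda)u\|+\|u\|_E .$$
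For a self-adjoint generator and a bounded observation operator, a resolvent estimate of this form, uniform in $\lambda\in\R$, is equivalent to observability in some finite time \cite{miller}. This proves (2).
\end{proof}

\section{An Entropy Estimate}\label{sec3}

In this section and the next, constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ are absolute. We fix an integer $J\ge0$ and a number $0<\Delta\le4^{-J}$. The function $f$ has spectrum in $A(1,\Delta)$, and $\|f\|=1$.

For $0\le j\le J$, let $\T_j$ be nested partitions of the unit circle into $2^j$ equal arcs. For an arc $\tau$, define $f_\tau$ by restricting $\widehat f$ to $\{\xi/|\xi|\in\tau\}$. If $\tau\in\T_j$ has midpoint $\omega_\tau$, put
$$|x|_\tau=\bigl|(4^{-j}x\cdot\omega_\tau,\;2^{-j}x\cdot\omega_\tau^\perp)\bigr|,\qquad |\xi|^*_\tau=\bigl|(4^{j}\xi\cdot\omega_\tau,\;2^{j}\xi\cdot\omega_\tau^\perp)\bigr|.$$
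These norms are dual to each other, and $|\xi-\omega_\tau|_\tau^*\lesssim1$ on the spectrum of $f_\tau$. If $\tau\in\T_i$ and $\sigma\in\T_j$, with $i\le j$ and $\dist(\sigma,\tau)\lesssim2^{-i}$, then
\begin{equation}\label{norms}
4^{i-j}|x|_\tau\lesssim|x|_\sigma\lesssim2^{i-j}|x|_\tau,\qquad|\xi|^*_\sigma\lesssim4^{j-i}|\xi|_\tau^*.
\end{equation}

We call a positive function $b$ \emph{$(\tau,N)$-regular} if
$$b(x+y)\le C(1+|y|_\tau/N)^{C}\,b(x)\qquad\text{for all }x,y,$$
with an absolute constant $C$. Regularity is preserved by arbitrary sums, and by a bounded number of products, quotients, square roots and substitutions $b\mapsto\log(2+b)$.

Fix a radial Schwartz function $\varphi\ge0$ with integral one and spectrum in the unit disc. For $\tau\in\T_j$, let $\varphi_{\tau,N}(x)=N^{-2}8^{-j}\varphi(|x|_\tau/N)$. This function has integral one and spectrum in $\{|\xi|_\tau^*\le1/N\}$. If $b$ is $(\tau,N)$-regular, then $b*\varphi_{\tau,N}\approx b$.

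Let $w_\tau$ be the multiple of $(1+|x|_\tau)^{-3}$ with integral one. For $\tau\in\T_i$ and $i\le j\le J$, define
$$h_\tau=|f_\tau|^2*w_\tau,\qquad m_j(\tau)=\sum_{\sigma\in\T_j,\ \sigma\subset\tau}h_\sigma .$$
Both functions have integral $\|f_\tau\|^2$. They are everywhere positive unless $f_\tau=0$, and we omit such arcs from all sums. Reproducing $f_\tau$ by convolution with a kernel of size $O(w_\tau)$ gives $|f_\tau|^2\lesssim h_\tau$. The function $h_\tau$ is $(\tau,1)$-regular, so (\ref{norms}) shows that $m_j(\tau)$ is $(\tau,2^{j-i})$-regular.

We begin with the standard orthogonality properties, in weighted form.

\begin{lemma}\label{orth}
Let $i\le j\le J$ and $\tau,\tau'\in\T_i$, and let $b$ be $(\tau,2^{j-i})$-regular.
\begin{enumerate}
\item We have $\int b|f_\tau|^2\lesssim\int b\,m_j(\tau)$.
\item If $\dist(\tau,\tau')\approx2^{-i}$, and both arcs lie in an arc of length one, then
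$$\int b|f_\tau f_{\tau'}|^2\lesssim\int b\,m_j(\tau)\,m_j(\tau').$$
\item For $\theta\in\T_j$, let $\theta^\sharp=\{\xi:|\xi-\omega_\theta|^*_\theta\le C_0\}$. There is $C_1=C_1(C_0)$ such that no point lies in more than $C_1$ of the sets $\theta^\sharp-\theta'^\sharp$ with $\dist(\theta,\theta')\ge C_12^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=b^{1/2}*\varphi_{\tau,2^{j-i}}\approx b^{1/2}$. For $\theta\in\T_j$, the spectrum of $\psi f_\theta$ lies within $O(2^{-j})$ of $\omega_\theta$. These sets have bounded overlap, and Plancherel's theorem gives (1).

If $\omega\ne\omega'$ are unit vectors and $\zeta=\omega-\omega'$, then
\begin{equation}\label{chord}
\omega+\omega'=\pm\sqrt{4-|\zeta|^2}\;\zeta^\perp/|\zeta| .
\end{equation}
For (2), expand $\psi f_\tau\overline{f_{\tau'}}=\sum\psi f_\theta\overline{f_{\theta'}}$ over the arcs $\theta\subset\tau$ and $\theta'\subset\tau'$ of $\T_j$. Suppose that the spectra of two terms meet. Then there are chords $\zeta,\tilde\zeta$, joining the respective pairs of arcs, with $|\zeta-\tilde\zeta|_\tau^*\lesssim2^{i-j}$. Both chords have components of size $\approx2^{-i}$ along $\omega_\tau^\perp$ and $O(4^{-i})$ along $\omega_\tau$. Hence their lengths and their directions differ by $O(2^{-j})$. As the lengths are at most one, (\ref{chord}) shows that each pair of arcs determines the other up to $O(1)$ choices. Plancherel's theorem now gives (2).

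For (3), we let the constants depend on $C_0$. Each point of $\theta^\sharp$ is within $O(4^{-j})$ of a unit vector that is within $O(2^{-j})$ of $\omega_\theta$. So a common point of two of the sets gives chords of length $\gtrsim2^{-j}$ with $|\zeta-\tilde\zeta|\lesssim4^{-j}$. Their directions differ by $O(2^{-j})$, and so do the square roots in (\ref{chord}). Again each pair determines the other up to $O(1)$ choices.
\end{proof}

Let $\Phi(u,v)=u\log(2+u/v)$. This function is convex and homogeneous of degree one, and is therefore subadditive. For $i\le j\le J$, define the entropy
$$D(i,j)=\sum_{\tau\in\T_i}\int\Phi\bigl(h_\tau,m_j(\tau)\bigr).$$
The Cauchy--Schwarz inequality and (\ref{norms}) give $h_\tau\lesssim16^{j-i}m_j(\tau)$, so $D(i,j)\lesssim1+j-i$. The purpose of this section is to remove the growth in $j-i$.

\begin{proposition}\label{entropy}
If $\ell$ is a power of two, $i\ge3$ and $i+7\ell\le J$, then $D(i,i+\ell)\lesssim1$.
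\end{proposition}

The main step is a weighted $L^4$ estimate.

\begin{lemma}\label{l4}
Let $\tau\in\T_i$, where $i\ge3$, $\ell\ge1$ and $i+4\ell\le J$. Write
$$m=m_{i+\ell}(\tau),\qquad G=m_{i+3\ell}(\tau),\qquad M=m_{i+4\ell}(\tau).$$
There is a function $H$ such that $|f_\tau|^2\lesssim m+|H|$ and
$$\int_{\{G\le\lambda M\}}\frac{|H|^2}{M}\lesssim\lambda\|f_\tau\|^2\qquad\text{for all }\lambda\ge1 .$$
\end{lemma}

\begin{proof}
All arcs in this proof are subarcs of $\tau$. Two arcs of the same generation are \emph{neighbors} if they are equal or adjacent. Write $\rho\sim\rho'$ if $\rho,\rho'\in\T_k$ for some $i<k\le i+\ell$, and they are not neighbors but their parents are. Every pair of non-neighbors in $\T_{i+\ell}$ is contained in exactly one such pair. Therefore
$$H=\sum_{\rho\sim\rho'}f_\rho\overline{f_{\rho'}}$$
satisfies $\bigl||f_\tau|^2-H\bigr|\lesssim m$.

Put $G_\rho=m_{i+3\ell}(\rho)$, and let $G_\rho^+$ be the sum of $G_\sigma$ over the neighbors $\sigma$ of the parent of $\rho$. Let
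$$Y=\{G\le\lambda M\},\qquad Y_\rho=\{G^+_\rho\le C_2\lambda M\}.$$
We have $G_\rho^+\le G$, and $G/M$ is $(\tau,8^\ell)$-regular. So we can fix the absolute constant $C_2$ so that $Y_\rho\supset Y+\{|y|_\tau\le8^\ell\}$. Define
$$\psi=M^{-1/2}*\varphi_{\tau,4^\ell}\approx M^{-1/2},\qquad\psi_\rho=(M^{-1/2}\mathbf 1_{Y_\rho})*\varphi_{\tau,4^\ell}.$$
By the rapid decay of $\varphi$, we have $|\psi-\psi_\rho|\lesssim8^{-\ell}M^{-1/2}$ on $Y$. Also
$$\sum_{\rho\sim\rho'}|f_\rho f_{\rho'}|\le\Bigl(\sum_{\theta\in\T_{i+3\ell}}|f_\theta|\Bigr)^2\lesssim8^\ell G.$$
It follows that, on $Y$,
\begin{equation}\label{replace}
\Bigl|\psi H-\sum_{\rho\sim\rho'}\psi_\rho f_\rho\overline{f_{\rho'}}\Bigr|^2\lesssim\frac{G^2}M\le\lambda G .
\end{equation}

Let $\rho\sim\rho'$ belong to $\T_k$. On the spectrum of $\psi_\rho$ we have $|\xi|\le2^{-k-1}$ and, by (\ref{norms}), $|\xi|_\rho^*\lesssim1$. The chords joining $\rho$ to $\rho'$ have length at least $4\cdot2^{-k}$. So the spectrum of $\psi_\rho f_\rho\overline{f_{\rho'}}$ lies in
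$$\{\zeta:|\zeta|\approx2^{-k},\ |\zeta\cdot\omega_\rho|\lesssim4^{-k}\}.$$
These sets have bounded overlap, because $\zeta$ determines $k$, $\rho$ and $\rho'$ up to $O(1)$ choices.

Now consider the weight
$$b_\rho=\frac1M\Bigl(1+\frac{G_\rho^+}{\lambda M}\Bigr)^{-2}.$$
It is $(\tau,4^\ell)$-regular and $M^{-1}\mathbf 1_{Y_\rho}\lesssim b_\rho$, so $\psi_\rho^2\lesssim b_\rho$. It is also $(\rho,2^{i+3\ell-k})$-regular. For the factor $G_\rho^+$ this is immediate from (\ref{norms}). For $M$, which is $(\tau,16^\ell)$-regular, it follows from
$$16^{-\ell}|y|_\tau\lesssim16^{-\ell}4^{k-i}|y|_\rho\le2^{k-i-3\ell}|y|_\rho .$$
Plancherel's theorem and Lemma \ref{orth}(2) therefore give
\begin{equation}\label{whitney}
\Bigl\|\sum_{\rho\sim\rho'}\psi_\rho f_\rho\overline{f_{\rho'}}\Bigr\|^2\lesssim\sum_{\rho\sim\rho'}\int b_\rho|f_\rho f_{\rho'}|^2\lesssim\int\sum_{\rho\sim\rho'}b_\rho G_\rho G_{\rho'} .
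\end{equation}

The last sum telescopes. Fix $\theta\in\T_{i+3\ell}$, let $\rho_k\in\T_k$ contain $\theta$, and let $\lambda Mt_k$ be the sum of $G_\sigma$ over the neighbors $\sigma$ of $\rho_k$. Then $t_k$ is non-increasing in $k$, and
$$G^+_{\rho_k}=\lambda Mt_{k-1},\qquad\sum_{\rho'\sim\rho_k}G_{\rho'}=\lambda M(t_{k-1}-t_k).$$
If we expand $G_\rho=\sum_{\theta\subset\rho}h_\theta$, the coefficient of $h_\theta$ is thus
$$\lambda\sum_k\frac{t_{k-1}-t_k}{(1+t_{k-1})^2}\le\lambda\int_0^\infty\frac{dt}{(1+t)^2}=\lambda .$$
So the last integrand in (\ref{whitney}) is at most $\lambda G$. Together with (\ref{replace}) and $\int G=\|f_\tau\|^2$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy}]
We prove a triangle inequality and a contraction, and then combine them.

Let $i\le j\le k\le J$ and $\tau\in\T_i$, and put $b=\log(2+m_j(\tau)/m_k(\tau))$. Lemma \ref{orth}(1) and the subadditivity of $\Phi$ give
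\begin{equation}\label{logsum}
\int|f_\tau|^2\,b\lesssim\int\Phi\bigl(m_j(\tau),m_k(\tau)\bigr)\le\sum_{\sigma\in\T_j,\ \sigma\subset\tau}\int\Phi\bigl(h_\sigma,m_k(\sigma)\bigr).
\end{equation}
Since $b(x+y)\lesssim b(x)\log(2+|y|_\tau)$, we have $b*w_\tau\lesssim b$. Hence (\ref{logsum}) also holds with $h_\tau$ in place of $|f_\tau|^2$. Using $\log(2+uv)\le\log(2+u)+\log(2+v)$, we conclude that
\begin{equation}\label{triangle}
D(i,k)\lesssim D(i,j)+D(j,k).
\end{equation}

Next, adopt the hypotheses and notation of Lemma \ref{l4}. By convexity, $\Phi(h_\tau(x),m(x))$ is at most the $w_\tau(y)\,dy$-average of $\Phi(|f_\tau(x-y)|^2,m(x))$. Replacing $m(x)$ by $m(x-y)$ costs a factor $O(\log(2+|y|_\tau))$, so
\begin{equation}\label{convex}
\int\Phi(h_\tau,m)\lesssim\int\Phi(|f_\tau|^2,m).
\end{equation}
For $0<\eta<1$, let $W=m+M(1+G/M)^{1+\eta}$. Apply Lemma \ref{l4} on each set $\{2^r\le1+G/M<2^{r+1}\}$, with $\lambda=2^{r+1}$. This gives
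$$\int\frac{|f_\tau|^4}W\lesssim\int m+\int\frac{|H|^2}W\lesssim\sum_{r\ge0}2^{-\eta r}\|f_\tau\|^2\lesssim\eta^{-1}\|f_\tau\|^2 .$$
Since $m\le W\le(m+M+G)(1+G/M)^\eta$, we have
$$\log\Bigl(2+\frac{|f_\tau|^2}m\Bigr)\le\Bigl(1+\frac{|f_\tau|^2}W\Bigr)+\frac{M+G}m+\eta\log\Bigl(2+\frac GM\Bigr).$$
Multiply by $|f_\tau|^2$ and integrate. We have just estimated the first term. The second contributes $O(\|f_\tau\|^2)$ by Lemma \ref{orth}(1), because $(M+G)/m$ is $(\tau,2^\ell)$-regular. The third is controlled by (\ref{logsum}). Summing over $\tau$ and using (\ref{convex}), we obtain
\begin{equation}\label{contract}
D(i,i+\ell)\lesssim\eta^{-1}+\eta\,D(i+3\ell,i+4\ell).
\end{equation}

Let $d(\ell)$ be the maximum of $D(i,i+\ell)$ over $3\le i\le J-7\ell$, with $d(\ell)=0$ if there is no such $i$. Then $d(1)\lesssim1$. For a power of two $\ell\ge2$, split the range $[i+3\ell,i+4\ell]$ in half by (\ref{triangle}). Both halves are counted in $d(\ell/2)$, since $i+\frac72\ell\le J-\frac72\ell$. Thus (\ref{contract}), with $\eta$ a small absolute constant, yields
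$$d(\ell)\le C+\tfrac12d(\ell/2).$$
The proposition follows by induction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We need two more lemmas. The first says that complex translations preserve smallness on an arbitrary set.

\begin{lemma}\label{jensen}
For every $\eta>0$ there is $C_\eta$ with the following property. Let $F\in L^2(\R^2)$ have spectrum in $\{|\xi|\le\varrho\}$, let $y\in\R^2$, and let $T_y$ be the Fourier multiplier with symbol $e^{y\cdot\xi-\varrho|y|}$. Then, for every measurable set $E$,
$$\|T_yF\|_E^2\le\eta\|F\|^2+C_\eta\|F\|_E^2 .$$
\end{lemma}

\begin{proof}
We may assume that $y\ne0$. For almost every $x\perp y$, the function $u(t)=e^{i\varrho|y|t}F(x-ty)$ is in $L^2(\R)$ and has spectrum in $[0,\infty)$. So it belongs to the Hardy space of the upper half-plane, and $|u(t+i)|=|T_yF(x-ty)|$. By Fubini's theorem it suffices to show that, for every measurable $S\subset\R$,
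$$\int_S|u(t+i)|^2dt\le\eta\int_\R|u|^2+C_\eta\int_S|u|^2 .$$

Let $P(t)=1/(\pi(1+t^2))$, so that $\log|u(t+i)|^2\le(P*\log|u|^2)(t)$. For $\lambda\ge0$, add $\lambda P*\mathbf 1_S$ to both sides and use the convexity of the exponential. This gives
\begin{equation}\label{poisson}
|u(t+i)|^2e^{\lambda P*\mathbf 1_S(t)}\le P*(|u|^2e^{\lambda\mathbf 1_S})(t).
\end{equation}
Hence, for any $c>0$,
$$\int_{\{P*\mathbf 1_S\ge c\}}|u(t+i)|^2dt\le e^{-\lambda c}\int_\R|u|^2+e^\lambda\int_S|u|^2 .$$
Let $S'=S\cap\{P*\mathbf 1_S<c\}$. If a unit interval meets $S'$, then it meets $S$ in measure at most $2\pi c$. Therefore $P*\mathbf 1_{S'}\lesssim c$ everywhere, and (\ref{poisson}) with $\lambda=0$ gives $\int_{S'}|u(t+i)|^2dt\lesssim c\int_\R|u|^2$. Choose $c$ small and then $\lambda$ large.
\end{proof}

The second lemma builds a partition of unity out of these symbols. Given integers $n,p\ge2$, remove from the circle $n$ equally spaced arcs of length $2\pi/(np)$, which we call \emph{gaps}. The $n$ remaining arcs $\Theta$ are called \emph{blocks}. Let $\Theta^+$ be the block $\Theta$ extended by one third of a gap at each end.

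\begin{lemma}\label{partition}
Let $0<\kappa<1$, and let $\mu$ be a probability measure on the set of blocks. There are a partition of the blocks into classes $\B_0,\B_1,\dots,\B_N$, and continuous functions $\phi_1,\dots,\phi_N\ge0$ on the circle with sum one, such that:
\begin{enumerate}
\item $\mu(\B_0)\le\kappa$, and $U:=\sum_{\nu\ge1}\sum_{\Theta,\Theta'\in\B_\nu,\ \Theta\ne\Theta'}\mu(\Theta)\mu(\Theta')\le\kappa$;
\item $\phi_\nu=1$ on $\Theta^+$ whenever $\nu\ge1$ and $\Theta\in\B_\nu$;
\item each $\phi_\nu(\omega)$ is uniformly within $\kappa/N$ of a finite sum $\sum_yc_ye^{y\cdot\omega-|y|}$, with $\sum_y|c_y|\le C$ and $|y|\le Cn^2$.
\end{enumerate}
Here $N\le C$, and $C$ depends only on $\kappa$ and $p$.
\end{lemma}

\begin{proof}
Start with $\B_0=\emptyset$, a single class $\B_1$, and $\phi_1=1$. We refine the partition, preserving (2), for as long as $U>\kappa$. Let $Q=\lceil20\kappa^{-3}\rceil$.

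If $U>\kappa$, then some class $\mathcal A=\B_\nu$ contributes more than $\kappa\mu(\mathcal A)$ to $U$. Its contribution is at most $\mu(\mathcal A)^2-\mu(\Theta)^2$ for each $\Theta\in\mathcal A$. Hence
\begin{equation}\label{heavy}
\mu(\mathcal A)>\kappa,\qquad\mu(\mathcal A\setminus\{\Theta\})>\kappa/2\quad\text{for every block }\Theta .
\end{equation}
Let $I$ be a shortest run of consecutive blocks with $\mu(\mathcal A\cap I)\ge\kappa/20$, and let $q$ be its number of blocks. If $q\ge2$, then any $3q$ consecutive blocks are covered by six runs of $q-1$ blocks, so they carry less than $3\kappa/10$ of the mass of $\mathcal A$. In particular, $3q<n$ in this case.

If $q\le Q$, put $I'=I$ and $Z=\emptyset$. If $q>Q$, consider the $q$ blocks on each side of $I$. They contain $Q$ disjoint pairs of runs of $\lfloor q/Q\rfloor$ blocks, each pair being symmetric about $I$. Choose a pair $Z$ with $\mu(Z)\le1/Q$, and let $I'\supset I$ be the run that it encloses. In all cases, (\ref{heavy}) gives
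\begin{equation}\label{split}
\mu(\mathcal A\cap I')\ge\kappa/20,\qquad\mu(\mathcal A\setminus(I'\cup Z))\ge\kappa/2 .
\end{equation}
Let $\chi$ equal $1$ on the arc spanned by the $\Theta^+$ with $\Theta\in I'$, equal $0$ on the arc spanned by the $\Theta^+$ with $\Theta\notin I'\cup Z$, and be linear in between. Move $\mathcal A\cap Z$ into $\B_0$. Replace $\mathcal A$ by the two classes in (\ref{split}), and replace $\phi_\nu$ by $\phi_\nu\chi$ and $\phi_\nu(1-\chi)$. Property (2) persists, and $U$ drops by at least $\kappa^2/20$. The process therefore stops after at most $20\kappa^{-2}$ steps, and then (1) holds.

It remains to prove (3). The function $\chi$ depends only on the arc distance $t$ to the midpoint $\omega_0$ of $I$. As a function of $nt/q$, it is $O(Qp)$-Lipschitz and vanishes outside a range of size $O(1)$. Put
$$u=e^{y_0\cdot\omega-|y_0|}=e^{-(n/q)^2(1-\cos t)},\qquad y_0=(n/q)^2\omega_0 .$$
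Since $|\cos t-\cos t'|\gtrsim|t-t'|^2$ on $[0,\pi]$, the function $\chi$ is a H\"older function of $u$, with exponent $\frac12$ and constant $O(Qp)$. Extend it to $[0,1]$ by a constant. Its Bernstein polynomials approximate it to any given accuracy, with degree and coefficients bounded in terms of $Q$, $p$ and the accuracy.

Finally, each $\phi_\nu$ is a product of at most $20\kappa^{-2}$ factors of the form $\chi$ or $1-\chi$, and
$$e^{y\cdot\omega-|y|}\,e^{y'\cdot\omega-|y'|}=c\,e^{(y+y')\cdot\omega-|y+y'|}\qquad\text{with }0<c\le1 .$$
This proves (3).
\end{proof}

Fix a measurable set $E$. Let $K_j\in[1,\infty]$ be the best constant in $\|f\|\le K_j\|f\|_E$, over all $f$ whose spectrum lies in a sector of $A(1,\Delta)$ of angle $2\pi2^{-j}$. The next proposition crosses a long range of scales at a cost that does not depend on its length.

\begin{proposition}\label{step}
For every $K\ge1$ there are $K'$ and $\ell_0$, depending only on $K$, with the following property. If $\ell\ge\ell_0$ is a power of two, $0\le i\le J-16\ell$, and $K_{i+\ell}\le K$, then $K_i\le K'$.
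\end{proposition}

\begin{proof}
Let $f$ have norm one and spectrum in a sector of angle $2\pi2^{-i}$. After rotating the partitions, we may assume that $f=f_\tau$ with $\tau\in\T_i$. We use a large power of two $p$, a large number $\Lambda$ and a small number $\kappa$. They will be chosen in terms of $K$ alone, and $\ell_0$ is taken large in terms of all three. Put $n=2^{i+\ell}$ and $j=i+2\ell$. The letter $\theta$ denotes an arc of $\T_j$ inside $\tau$.

\medskip\noindent\emph{Step 1: gaps.} The $np$ dyadic arcs of length $2\pi/(np)$ form $p$ families of $n$ equally spaced arcs. Take as gaps a family carrying the least $L^2$ mass of $\widehat f$. Then $f=f_{\rm gap}+\sum_\Theta f_\Theta$ with $\|f_{\rm gap}\|^2\le1/p$. The blocks are shorter than $2\pi2^{-i-\ell}$, so
\begin{equation}\label{lower}
\sum_\Theta\|f_\Theta\|_E^2\ge\frac1{2K^2}.
\end{equation}

\medskip\noindent\emph{Step 2: pruning.} Let $m_\theta=m_{j+2\ell}(\theta)$. This function is both $(\theta,1)$-regular and $(\tau,16^\ell)$-regular. Define
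$$Y_\theta=\{h_\theta\le\Lambda m_\theta\},\qquad g_\theta=f_\theta\cdot(\mathbf 1_{Y_\theta}*\varphi_{\theta,1}),\qquad g_\Theta=\sum_{\theta\subset\Theta}g_\theta .$$
Since $m_\theta/h_\theta$ is $(\theta,1)$-regular, we have $\mathbf 1_{Y_\theta}*\varphi_{\theta,1}\lesssim\min(1,\Lambda m_\theta/h_\theta)$. Consequently
\begin{equation}\label{pruned}
|g_\theta|^2\lesssim\Lambda m_\theta .
\end{equation}
On the other hand,
$$\|f_\theta-g_\theta\|^2\le\int|f_\theta|^2(\mathbf 1_{Y_\theta^c}*\varphi_{\theta,1})\lesssim\int_{Y_\theta^c}h_\theta\le\frac1{\log\Lambda}\int\Phi(h_\theta,m_\theta).$$
The spectra of the functions $f_\theta-g_\theta$ have bounded overlap. As $j+14\ell\le J$, Proposition \ref{entropy} gives
\begin{equation}\label{pruneerr}
\sum_\Theta\|f_\Theta-g_\Theta\|^2\lesssim\frac{D(j,j+2\ell)}{\log\Lambda}\lesssim\frac1{\log\Lambda}.
\end{equation}

\medskip\noindent\emph{Step 3: localization.} Let $\psi$ be the positive multiple of $\varphi_{\tau,16^\ell}$ with $\|\psi\|=1$. Fix $z\in\R^2$, and put $\psi_z=\psi(\cdot-z)$. By (\ref{norms}), the spectra of $g_\theta$, $\psi_zg_\theta$ and $\psi_zf_\theta$ lie in the set $\theta^\sharp$ of Lemma \ref{orth}(3), for an absolute constant $C_0$. For large $\ell$, the spectra of $\psi_zf_\Theta$ and $\psi_zg_\Theta$ therefore lie in the sector over $\Theta^+$. These sectors are disjoint.

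Define
$$\mu_z(\Theta)=\sum_{\theta\subset\Theta}m_\theta(z),\qquad|\mu_z|=\sum_\Theta\mu_z(\Theta),$$
so that $\int|\mu_z|\,dz\le1$. By (\ref{pruned}) and the regularity of $m_\theta$,
\begin{equation}\label{local}
\|\psi_zg_\Theta\|^2\lesssim\Lambda\mu_z(\Theta),\qquad\|\psi_zg_\theta\overline{g_{\theta'}}\|^2\lesssim\Lambda^2m_\theta(z)m_{\theta'}(z).
\end{equation}
We collect the errors in the quantity
$$e(z)=\|\psi_zf_{\rm gap}\|^2+\sum_\Theta\|\psi_z(f_\Theta-g_\Theta)\|^2+\Lambda\sqrt\kappa\,|\mu_z| .$$
Apply Lemma \ref{partition} to $\mu_z/|\mu_z|$, and put
$$F=\psi_zf,\qquad F_\nu=\psi_z\sum_{\Theta\in\B_\nu}g_\Theta\quad(\nu\ge1),\qquad F_0=F-\sum_{\nu\ge1}F_\nu .$$
Since $\mu_z(\B_0)\le\kappa|\mu_z|$, orthogonality and (\ref{local}) show that $\|F_0\|^2\lesssim e(z)$.

\medskip\noindent\emph{Step 4: the pieces are small on $E$.} Let $\phi_\nu(D)$ be the multiplier with symbol $\phi_\nu(\xi/|\xi|)$. By Lemma \ref{partition}(2), and because the $\phi_\nu$ are non-negative with sum one,
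$$F_\nu=\phi_\nu(D)F-\phi_\nu(D)F_0,\qquad\sum_{\nu\ge1}\|\phi_\nu(D)F_0\|^2\le\|F_0\|^2 .$$
On the spectrum of $F$ we have $|\xi|=1+O(4^{-j})$, so Lemma \ref{jensen} applies with $\varrho=1+O(4^{-j})$. The vectors $y$ in Lemma \ref{partition}(3) satisfy $|y|4^{-j}\le C(\kappa,p)4^{-\ell}$. Thus, for large $\ell$, we may replace $e^{y\cdot\xi/|\xi|-|y|}$ by the symbol of $T_y$, and obtain
$$\Bigl\|\phi_\nu(D)F-\sum_yc_yT_yF\Bigr\|\le\frac{2\kappa}N\|F\| .$$
Use Lemma \ref{jensen} with $\eta$ small in terms of $\kappa$ and $p$, and sum over $\nu$. We find that
\begin{equation}\label{dark}
\sum_{\nu\ge1}\|F_\nu\|_E^2\lesssim e(z)+\kappa\|F\|^2+C(\kappa,p)\|F\|_E^2 .
\end{equation}

\medskip\noindent\emph{Step 5: the cross terms.} Let $\mathcal R$ be the set of pairs $(\theta,\theta')$ that lie in different blocks of the same class $\B_\nu$, $\nu\ge1$. Then
$$\sum_{\nu\ge1}\|F_\nu\|_E^2-\sum_{\Theta\notin\B_0}\|\psi_zg_\Theta\|_E^2=\int_E\psi_z^2\sum_{\mathcal R}g_\theta\overline{g_{\theta'}} .$$
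The arcs in such a pair are separated by a gap, so Lemma \ref{orth}(3) applies when $\ell$ is large. By the Cauchy--Schwarz inequality, (\ref{local}) and Lemma \ref{partition}(1), the last integral is at most, in absolute value,
$$\Bigl\|\sum_{\mathcal R}\psi_zg_\theta\overline{g_{\theta'}}\Bigr\|\lesssim\Lambda\Bigl(\sum_{\mathcal R}m_\theta(z)m_{\theta'}(z)\Bigr)^{1/2}\le\Lambda\sqrt\kappa\,|\mu_z| .$$
Restoring the blocks of $\B_0$, and replacing $g_\Theta$ by $f_\Theta$, adds a further error $O(e(z))$. Hence (\ref{dark}) gives
$$\sum_\Theta\|\psi_zf_\Theta\|_E^2\lesssim e(z)+\kappa\|\psi_zf\|^2+C(\kappa,p)\|\psi_zf\|_E^2 .$$

The partition no longer appears in this inequality, and we integrate it in $z$. By (\ref{lower}) and (\ref{pruneerr}),
$$\frac1{K^2}\lesssim\frac1p+\frac1{\log\Lambda}+\Lambda\sqrt\kappa+C(\kappa,p)\|f\|_E^2 .$$
Choose $p$ and $\Lambda$ large, and then $\kappa$ small, so that the first three terms on the right can be absorbed. We obtain $\|f\|_E\ge1/K'$, where $K'$ depends only on $K$.
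\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After a dilation, the annulus is $A(1,\Delta)$ with $\Delta=\delta/R$. Let $J=\lfloor\log_4(1/\Delta)\rfloor$. The hypothesis implies that $K_j\le K$ for all $j\ge(1-\ep)(J+1)$.

Suppose first that $J\ge J_0$, where $J_0$ is large in terms of $\ep$ and $K$. Choose a power of two $\ell$ with $\ep J/64<\ell\le\ep J/32$. Let $r$ be the least integer with $r\ell\ge(1-\ep)(J+1)$. Then $r\lesssim1/\ep$, $K_{r\ell}\le K$, and $(r-1)\ell+16\ell\le J$. Apply Proposition \ref{step} with $i=(r-1)\ell,(r-2)\ell,\dots,0$. The number of applications is bounded in terms of $\ep$, so all the constants $K'$ and $\ell_0$ that arise are bounded in terms of $\ep$ and $K$. Each application is thus legitimate if $J_0$ is large enough, and $K_0\le C(\ep,K)$.

If $J<J_0$, then a sector as in the hypothesis contains a disc of radius $c(J_0)>0$. By the converse of Theorem \ref{pls}, the set $E$ is relatively dense, with constants depending only on $J_0$ and $K$. Since $A(1,\Delta)$ lies in the disc of radius two, Theorem \ref{pls} completes the proof.
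\end{proof}

\section{An Extension of Theorem \ref{thm1}, and an Example}\label{sec5}

Theorem \ref{thm2} also applies to annuli of width one. Its hypothesis is then easy to check if the damping has any H\"older modulus in the mean along segments.

\begin{theorem}\label{endpoint}
Let $a:\R^2\to[0,1]$ be a Borel function. Suppose that there are $L,\gamma,B>0$ and $0<\sigma\le1$ such that
$$\int_Ia\ge\gamma L,\qquad\int_I|a(\cdot+y)-a|\le B|y|^\sigma$$
for all segments $I$ of length $L$ and all $y\in\R^2$. Then $\|f\|^2\le C\int a|f|^2$ for all $R\ge1$ and all $f\in L^2$ with spectrum in $A(R,1)$. Consequently, the energy of (\ref{damped}) decays exponentially when $s=2$.
\end{theorem}

\begin{proof}
Constants may now depend on $L,\gamma,B,\sigma$. By Theorem \ref{pls} we may assume that $R$ is large. Let $\ep=\sigma/4$, and let $f$ have norm one and spectrum in a sector of $A(R,1)$ of angle $2\pi R^{-(1-\ep)/2}$.

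Cut this sector into $O(R^{\ep/2})$ sectors $\theta$ of angle at most $R^{-1/2}$. On each line in the central direction of $\theta$, the function $f_\theta$ has spectrum in an interval of bounded length. So $|f_\theta|^2$ is dominated by its averages at unit scale along that line, and
$$\int|a(\cdot+y)-a|\,|f_\theta|^2\lesssim|y|^\sigma\|f_\theta\|^2 .$$
Let $\tilde a$ be the convolution of $a$ with $R^{1/2}\varphi(R^{1/4}\cdot)$. The Cauchy--Schwarz inequality in $\theta$ gives
$$\int|a-\tilde a||f|^2\lesssim R^{\ep/2-\sigma/4}=R^{-\sigma/8}.$$

As in Step 1 above, remove equally spaced gaps of angle $\approx R^{-3/4}$, with spacing $\approx R^{-1/2}$, that carry $L^2$ mass $O(R^{-1/4})$. We can arrange that the spectra of the remaining pieces $f_\Theta$ are more than $R^{1/4}$ apart, so that these pieces are orthogonal in $L^2(\tilde a\,dx)$. The set $\{\tilde a\ge\gamma/2\}$ satisfies the GCC with constants $L$ and $\gamma/2$. Theorem \ref{pls} therefore gives $\int\tilde a|f_\Theta|^2\gtrsim\|f_\Theta\|^2$.

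It follows that $\int a|f|^2\ge c>0$ for large $R$. Thus $E=\{a\ge c/2\}$ satisfies the hypothesis of Theorem \ref{thm2}, and the inequality follows. Theorem \ref{suzuki} gives the decay.
\end{proof}

The theorem of \cite{gjm}, with a neighborhood of $E$ on the right-hand side, holds for the dilates of every smooth closed curve. The following Riesz product construction shows that the neighborhood cannot be removed in that generality, however quickly the width decreases as a power of $R$.

\begin{proposition}
There are a smooth closed curve $\Sigma\subset\R^2$, a set $E$ with the GCC, numbers $R_k\to\infty$, and non-zero functions $f_k\in L^2$ with spectrum within $e^{-R_k}$ of $R_k\Sigma$, such that $\|f_k\|_E/\|f_k\|\to0$.
\end{proposition}

\begin{proof}
For $k\ge40$ and $1\le r\le k$, let $v_r=(3^{-r},\ep_k9^{-r})$, where $\ep_k>0$. The $2^k$ points
$$2^{-k}\Bigl((1,0)+\sum_{r\in S}v_r\Bigr),\qquad S\subset\{1,\dots,k\},$$
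have distinct abscissae in $[2^{-k},\frac32 2^{-k}]$. They lie on the graph of $\ep_ku_k$, where $u_k$ is smooth, independent of $\ep_k$, and supported in $(\frac9{10}2^{-k},\frac852^{-k})$. These intervals are disjoint. If $\ep_k\to0$ fast enough, then $\sum_k\ep_ku_k$ is smooth. Let $\Sigma$ be a smooth closed curve containing its graph over $[-1,1]$.

Put $\lambda=2^{-k}R_k$, and define
$$P_k(x)=e^{i\lambda x_1}\prod_{r=1}^k(1+e^{i\lambda v_r\cdot x}),\qquad E_k=\{|P_k|^2<2^{k/2}\}.$$
The frequencies of $P_k$ lie on $R_k\Sigma$. We claim that $E_k$ satisfies the GCC with absolute constants when $R_k$ is large.

The function $\log_2|1+e^{it}|^2$ has mean zero. Fix $b$ so that $h(t)=\max(\log_2|1+e^{it}|^2,-b)$ has mean at most $\frac18$, and note that $h\le2$. The vectors $v_r$ are pairwise non-parallel. Hence there is $c_k>0$ such that each unit vector $\omega$ satisfies $|v_r\cdot\omega|\ge c_k$ for all but at most one $r$. If $R_k$ is large, the average of $\sum_rh(\lambda v_r\cdot x)$ over any unit segment is therefore at most $k/5+2\le k/4$. This sum is at least $-bk$ everywhere, and at least $k/2$ off $E_k$. So $E_k$ occupies a proportion at least $1/(4b+2)$ of the segment, which proves the claim.

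Let $f_k(x)=P_k(x)\varphi((x-x_k)/N_k)$. Take $N_k\ge e^{R_k}$ so large that the $2^k$ terms of $f_k$ have disjoint spectra. Then $\|f_k\|^2_{E_k}\le2^{-k/2}\|f_k\|^2$. Choose discs $D_k$, centered at $x_k$, outside which $f_k$ has at most a proportion $2^{-k}$ of its $L^2$ mass. Their radii can be chosen independently of the $x_k$, so we may place the discs at mutual distances greater than one. The set
$$E=\R^2\setminus\bigcup_k(D_k\setminus E_k)$$
then satisfies the GCC, and $\|f_k\|_E^2\le(2^{-k/2}+2^{-k})\|f_k\|^2$.
\end{proof}

\end{document}
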